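\documentclass[letterpaper, fleqn, 11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{enumerate, url}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bGa}{\overline{\Gamma}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
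\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{rmks}{Remarks}

\begin{document}

\title{Local symmetry and fiberings of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of finite volume, for instance a closed one, and let $G=\isom(\tM)$. We determine exactly when a finite cover of $M$ fibers, equivariantly for the local symmetries, over a locally homogeneous space with noncompact model. This always happens if $G^0$ has exponential growth, and otherwise it is decided by the first homology of the finite covers of $M$. This settles the case of infinitely many components left open by van Limbeek. If $G^0$ is noncompact and there is no such fibering, then $M$ is partitioned into infranilmanifolds, and we determine the fundamental groups of the closed manifolds for which this occurs. We also prove a version of the orbibundle theorem of Farb--Weinberger that does not assume asphericity.
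\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Riemannian manifold can be very symmetric in the small and still have hardly any isometries. Closed locally symmetric spaces of noncompact type are the standard examples. The symmetry that is lost on the manifold is recovered on its universal cover, and one would like to know how it constrains the manifold.

Throughout, $M$ is a connected complete Riemannian manifold of finite volume. The results below are already new when $M$ is closed. We write
\[
\Gamma:=\pi_1(M),\qquad G:=\isom(\tM),\qquad \Gamma_0:=\Gamma\cap G^0,
\]
where $G^0$ is the identity component of the Lie group $G$, and we let $G^0=RS$ be a Levi decomposition, with $R$ the radical. The case of compact $G^0$ contains the theory of compact transformation groups. Van Limbeek \cite{vL} therefore posed the following problem for closed manifolds.

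\begin{prob}\label{prob}
What is the structure of $M$ if $G^0$ is noncompact?
\end{prob}

We recall what is known for closed $M$. Eberlein \cite{Eb1,Eb2} treated nonpositive curvature. Farb--Weinberger \cite{FW} showed that an aspherical $M$ is an orbibundle whose fibers are the locally homogeneous images of the $G^0$-orbits, and Baues--Kamishima \cite{BK} refined this to a tower of infrasolv orbibundles. Without asphericity the images of the orbits need not form an orbibundle \cite[Example 6.2]{vL}, and the known results produce a locally homogeneous base instead. Frankel \cite{Fr} found such a base when $G^0$ is semisimple with finite center and no compact factors. Van Limbeek \cite[Theorem 1.3]{vL} found one whenever $G^0$ is noncompact, \emph{unless $S$ is compact and $G$ has infinitely many components}. About that case his theorem makes no assertion. For noncompact manifolds of finite volume that are homeomorphic to locally symmetric spaces, see Avramidi \cite{Av}.

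Here we treat all cases. We use the notion of fibering introduced in \cite{vL}.

\begin{dfn}\label{dfn:fib}
Let $X$ be a simply-connected homogeneous Riemannian manifold, and let $\Lambda\backslash X$ be a manifold quotient by a discrete group of isometries. A smooth fiber bundle $p:M\to\Lambda\backslash X$ is \emph{locally equivariant} if some lift $\widetilde p:\tM\to X$ is equivariant under a continuous homomorphism $\varphi:H\to\isom(X)$, where $H\subseteq G$ is closed, $H\supseteq\Gamma$, and $\varphi(H)$ is transitive on $X$. If a finite cover of $M$ has such a bundle, then $M$ \emph{virtually fibers locally equivariantly} over $\Lambda\backslash X$.
\end{dfn}

In this situation $\varphi(\Gamma)\subseteq\Lambda$. Also $\varphi(H^0)$ is transitive, because $H$ has countably many components. The obstruction to fibering turns out to be the following.

\begin{dfn}\label{dfn:null}
A \emph{virtual character} of a group $\Pi$ is a homomorphism $f:\Pi'\to\bbZ$ defined on a finite index subgroup $\Pi'$. A subgroup $\Delta\subseteq\Pi$ is \emph{virtually null-homologous} in $\Pi$ if every such $f$ vanishes on $\Delta\cap\Pi'$.
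\end{dfn}

A connected Lie group has either polynomial or exponential volume growth (Theorem \ref{thm:growth}). Our main theorem is a trichotomy.

\begin{thm}\label{thm:main}
Let $M$ be a complete Riemannian manifold of finite volume. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item $G^0$ is compact.
\item $M$ virtually fibers locally equivariantly over a circle, or over a locally symmetric space of noncompact type and positive dimension.
\item $G^0$ is noncompact of polynomial growth, and $\Gamma_0$ is virtually null-homologous in $\Gamma$.
\end{enumerate}
In case (iii), $M$ does not virtually fiber locally equivariantly over any $\Lambda\backslash X$ with $X$ noncompact. Instead, $\Gamma$ normalizes a closed connected noncompact nilpotent subgroup $A\subseteq G^0$ in which $\Gamma\cap A$ is cocompact, and the $A$-orbits project to a partition of $M$ into closed infranilmanifolds of positive dimension.
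\end{thm}

\begin{cor}\label{cor:crit}
The manifold $M$ virtually fibers locally equivariantly over some $\Lambda\backslash X$ with $X$ noncompact if and only if $S$ is noncompact or some virtual character of $\Gamma$ is nonzero on $\Gamma_0$. This is always the case if $G^0$ has exponential growth.
\end{cor}

\begin{rmks}\mbox{}
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.3]{vL}. Indeed, in case (iii) the group $\Gamma_0$ is infinite and virtually polycyclic (Corollary \ref{cor:amen}), so it has a nonzero virtual character. It must then have infinite index in $\Gamma$, and $G$ has infinitely many components.
\item Case (iii) occurs for closed manifolds, already in dimension $3$, and with $G^0$ of every growth degree $d\geq1$ (Example \ref{ex:circle}). So the growth condition in Corollary \ref{cor:crit} cannot be weakened.
\item We do not decide when $M$ fibers over $\Lambda\backslash X$ with $X$ compact. For simply-connected closed $M$ this is a question about compact group actions, like case (i).
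\end{enumerate}
\end{rmks}

The assertion about exponential growth comes from a more precise result, in which only the polynomially growing part of $G^0$ acts trivially on the base.

\begin{thm}\label{thm:base}
The group $G^0$ has a largest closed connected normal subgroup $P$ of polynomial growth. The manifold $M$ virtually fibers locally equivariantly over a nonpositively curved locally symmetric space of finite volume, in such a way that $H$ has finite index in $G$ and $(\ker\varphi)^0=P$.
\end{thm}

Our next result describes $M$ whether or not it fibers. It says that the picture of Farb--Weinberger is valid for every $M$, once certain compact homogeneous submanifolds have been collapsed.

\begin{thm}\label{thm:collapse}
There are maximal compact subgroups $K_x\subseteq G^0$, depending smoothly on $x\in\tM$, such that $K_{gx}=gK_xg^{-1}$ for all $g\in G$. The submanifolds $K_xx$ partition $\tM$. The quotient $E$ by this partition is a locally compact Hausdorff proper $G$-space, and $E\to G^0\backslash\tM$ is a fiber bundle with fiber $G^0/K$, where $K\subseteq G^0$ is maximal compact. Dividing by $\Gamma$ gives maps
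\[
M\longrightarrow\Gamma\backslash E\longrightarrow \Gamma G^0\backslash\tM .
\]
The fibers of the first are finite quotients of compact homogeneous spaces. The fibers of the second are aspherical locally homogeneous orbifolds $\Gamma_b\backslash(G^0/K)$ of finite volume, where $\Gamma_b$ contains $\Gamma_0$ with finite index.
\end{thm}

For closed aspherical $M$ the stabilizers in $G^0$ are already maximal compact \cite{FW}, so the first map is the identity. When $G$ has finitely many components, the groups $K_x$ are provided by the global slice theorem of Abels \cite{Ab}.

Finally we determine the groups that occur in case (iii). There $\Gamma_0$ is virtually polycyclic of polynomial growth, so it has a characteristic torsion-free nilpotent subgroup of finite index. Hence, for closed manifolds, the following list is complete up to finite index in $\Gamma_0$.

\begin{thm}\label{thm:real}
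Let $\Delta\neq1$ be a finitely generated torsion-free nilpotent group.
\begin{enumerate}[(i)]
\item If $\Delta$ is normal in a finitely presented group $\Gamma$, then there is a closed Riemannian manifold with fundamental group $\Gamma$ and $\Gamma_0=\Delta$. It belongs to case (iii) of Theorem \ref{thm:main} exactly when $\Delta$ is virtually null-homologous in $\Gamma$.
\item Some closed manifold in case (iii) has $\Gamma_0\cong\Delta$ if and only if $\Inn(\Delta)$ is virtually null-homologous in $\Aut(\Delta)$.
\end{enumerate}
\end{thm}

In particular, a finitely presented group is the fundamental group of a closed manifold in case (iii) if and only if it has a virtually null-homologous normal subgroup $\bbZ^k$ with $k\geq1$.

\subsubsection*{Outline of proof} As in \cite{Fr,vL}, we first construct $\varphi$ and then obtain $\widetilde p$ from barycenters. We average against a cutoff function, so that neither harmonic maps nor compactness are needed. The difficulty is to define $\varphi$ on infinitely many components. For Theorem \ref{thm:base} we use the determinants of $G$ on the composition factors of the nilradical. These are discrete on the relevant part of $\Gamma_0$, because $\Gamma$ acts by integer matrices. They need not be discrete on $\Gamma$, and we correct them by a character of $\Gamma/\Gamma_0$, in the spirit of Tischler \cite{Ti}. The role of virtual characters is modeled on the homologically injective torus actions of Conner--Raymond \cite{CR}. For Theorem \ref{thm:collapse} we average in the space of maximal compact subgroups of $G^0$.

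Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:exist} constructs the fiberings and proves Theorem \ref{thm:base}. Theorems \ref{thm:main} and \ref{thm:collapse} are proved in Section \ref{sec:decomp}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:real} and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie theory}
In this subsection $L$ is a connected Lie group with Levi decomposition $R_LS_L$ and nilradical $N$, and $S_c$ is the product of the compact simple factors of $S_L$. Recall that $R_L$ acts trivially on $\fr l/\fr n$. The group $L$ is amenable exactly when $S_L$ is compact, so this property passes to closed connected subgroups. If $\fr l$ is the sum of an abelian and a compact semisimple ideal, then $L\cong\bbR^k\times C$ with $C$ compact. Maximal compact subgroups of $L$ are conjugate, and $L/K$ is contractible for each of them \cite{Ho}.

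\begin{thm}[Guivarc'h \cite{Gu}, Jenkins \cite{Je}]\label{thm:growth}
If all eigenvalues of $\Ad(g)$ have modulus one for every $g\in L$, then $L$ has polynomial growth. Otherwise it has exponential growth.
\end{thm}

In particular, polynomial growth forces $S_L$ to be compact.

\subsubsection*{Lattices} Some statements in the literature about lattices and radicals are incorrect. We use the versions verified by Geng \cite[Theorem 1.3 and Corollary 1.4]{Ge}.

\begin{thm}[Mostow, Auslander]\label{thm:hered}
Let $\Delta$ be a lattice in $L$.
\begin{enumerate}[(i)]
\item If $L$ has no nontrivial connected compact normal subgroup, then $N$ is simply-connected, $\Delta\cap N$ is a cocompact lattice in $N$, and $\Delta$ projects to a lattice in $L/N$.
\item $\Delta\cap R_LS_c$ is a lattice in $R_LS_c$, and $\Delta$ projects to a lattice in $L/R_LS_c$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:amen}
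If $S_L$ is compact, every lattice $\Delta\subseteq L$ is cocompact and virtually polycyclic.
\end{cor}
\begin{proof}
Dividing $L$ by its largest connected compact normal subgroup changes $\Delta$ by a finite kernel. After that, $\Delta\cap N$ is finitely generated, nilpotent and cocompact in $N$, and $\Delta/(\Delta\cap N)$ is a lattice in $L/N\cong\bbR^k\times C$.
\end{proof}

We also use two groups of facts from \cite{Ra}.
\begin{itemize}
\item (Malcev) The lattices $\Delta$ in simply-connected nilpotent groups $N$ are exactly the finitely generated torsion-free nilpotent groups. Automorphisms of $\Delta$ and homomorphisms $\Delta\to\bbR$ extend uniquely and continuously to $N$. The $\bbZ$-span of $\log\Delta$ is a lattice in $\fr n$.
\item A lattice in a connected semisimple group without compact factors is finitely generated. By the Borel density theorem its normalizer is discrete, and so contains it with finite index.
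\end{itemize}

\begin{lem}\label{lem:lattice}
Let $H\subseteq G$ be closed and contain $\Gamma$. Then $\Gamma\cap H^0$ is a lattice in $H^0$, and $H^0\Gamma$ has finite index in $H$.
\end{lem}
\begin{proof}
Let $\mu$ be a left Haar measure on $H$. Let $F\subseteq H$ and $D\subseteq\tM$ be Borel fundamental domains for the left actions of $\Gamma$, and let $\Omega\subseteq\tM$ be a compact ball. Then
\begin{align*}
\mu(F)\vol(\Omega)&=\int_{\tM}\mu\{h\in F:x\in h\Omega\}\,dx=\int_D\mu\{h\in H:x\in h\Omega\}\,dx\\
&\leq\vol(M)\,\mu\{h\in H: h\Omega\cap\Omega\neq\emptyset\},
\end{align*}
which is finite because the action is proper. So $\Gamma$ is a lattice in $H$. The $H^0$-orbits in $\Gamma\backslash H$ are open and have equal measure, and one of them is $(\Gamma\cap H^0)\backslash H^0$.
\end{proof}

\subsection{Averaging}
Let a second countable Lie group $H$ act smoothly and properly on a manifold $Y$, and let $dh$ be a left Haar measure. A partition of unity on $H\backslash Y$ yields a \emph{cutoff function}. This is a smooth $c:Y\to[0,\infty)$ with $\int_Hc(h^{-1}y)\,dh=1$ for all $y$, such that the integrand is supported in a fixed compact subset of $H$ as $y$ ranges over a compact set.

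\begin{lem}\label{lem:avg}
Let $H$ and $Y$ be as above.
\begin{enumerate}[(i)]
\item If $H$ acts smoothly and isometrically on a Hadamard manifold $X$, there is a smooth equivariant map $Y\to X$.
\item Every smooth $H$-equivariant bundle of affine spaces over $Y$ has a smooth equivariant section.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix $o\in X$ and put $F(y,z):=\int_Hc(h^{-1}y)\,d(z,ho)^2\,dh$. This function is smooth, and $F(gy,gz)=F(y,z)$ by left invariance. As a function of $z$ its Hessian is at least twice the metric, so it has a unique minimum. The minimum point depends equivariantly on $y$, and smoothly by the implicit function theorem.

(ii) If $s$ is any smooth section, take $y\mapsto\int_Hc(h^{-1}y)\,h\,s(h^{-1}y)\,dh$.
\end{proof}

\begin{prop}\label{prop:fiber}
Let $H\subseteq G$ be closed and contain $\Gamma$. Let $X$ be a Hadamard manifold and $\varphi:H\to\isom(X)$ a continuous homomorphism. Suppose that $\varphi(H^0)$ is transitive and that $\Lambda:=\varphi(\Gamma)$ is discrete and torsion-free. Then there is a locally equivariant fiber bundle $M\to\Lambda\backslash X$ with data $(H,\varphi)$.
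\end{prop}
\begin{proof}
Lemma \ref{lem:avg}(i) gives a smooth equivariant map $\widetilde p:\tM\to X$, which descends to $p:M\to\Lambda\backslash X$. It is a surjective submersion because $\varphi(H^0)$ is transitive. If $M$ is closed, Ehresmann's theorem finishes the proof.

In general we construct a complete connection. For $y\in\tM$, consider the linear maps $\theta:T_{\widetilde p(y)}X\to\fr h$ such that the Killing field of $\theta(v)$ on $X$ takes the value $v$ at $\widetilde p(y)$. These form an equivariant affine bundle over $\tM$. Choose an equivariant section $\theta_y$, and lift $v$ to the value at $y$ of the Killing field of $\theta_y(v)$ on $\tM$. This defines an $H$-invariant connection for $\widetilde p$ that is tangent to the $H^0$-orbits. The orbits are closed submanifolds, and by invariance the norm of the lifting map is constant on each of them. So the horizontal lift of a smooth path stays in one orbit and has bounded speed. As $\tM$ is complete, the lift exists for all time. The connection descends to $p$, so $p$ is a fiber bundle.
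\end{proof}

\section{Existence of locally equivariant fiberings}\label{sec:exist}

Let $W$ be the largest connected compact normal subgroup of $G^0$. It is normal in $G$. Set $\bG:=G/W$ and $L:=G^0/W$. The image $\bGa$ of $\Gamma$ in $\bG$ is discrete, and $\bGa_0:=\bGa\cap L$ is a lattice in $L$ by Lemma \ref{lem:lattice}. We use the notation $R_L,S_L,S_c,N$ of Section \ref{sec:prelim}, and Theorem \ref{thm:hered}(i) applies to $L$. It suffices to construct $H$ and $\varphi$ in $\bG$ and pull them back to $G$.

\subsection*{Proof of Theorem \ref{thm:base}}

\subsection*{Step 1 (Lie theory)}
The group $\bG$ acts on $V:=\fr n\otimes\bbC$. By Theorem \ref{thm:hered}(i) and Malcev's theory, $\bGa$ preserves a lattice in $\fr n$, so it acts by integer matrices.

By Lie's theorem $R_L$ acts on $V$ by triangular matrices. Conjugation by $\bG$ permutes the finitely many diagonal characters $R_L\to\bbC^*$. Let $G_1$ be the kernel of this permutation action. It has finite index and contains $L$. Let $V_1,\dots,V_m$ be the composition factors of the $G_1$-module $V$. Each $V_i$ contains a nonzero common eigenspace of $R_L$, and this eigenspace is $G_1$-invariant. So $R_L$ acts on $V_i$ by scalars. Define homomorphisms
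\[
\chi_i:G_1\to\bbR,\qquad\chi_i(g):=\frac{1}{\dim V_i}\log\bigl|\det(g|V_i)\bigr|.
\]
They vanish on $S_L$. Let $U\subseteq\bbR^m$ be the image of $R_L$ under $(\chi_1,\dots,\chi_m)$, which is a linear subspace. Composing with a linear projection onto $U$ gives $\chi:G_1\to U$, and $\chi=(\chi_1,\dots,\chi_m)$ on $L$.

Next, $\bG$ acts on the Lie algebra $\fr s_1$ of $L/R_LS_c$, giving $\sigma:\bG\to\Aut(\fr s_1)$. The identity component $S_1$ of $\Aut(\fr s_1)$ has finite index, trivial center and no compact factors. Shrink $G_1$ so that $\sigma(G_1)=S_1$, and set
\[
\Phi:=(\chi,\sigma):G_1\to U\times S_1,\qquad J:=L\cap\ker\sigma .
\]
Since $\chi(S_L)=0$ and $\sigma(R_L)=1$, we have $\Phi(L)=U\times S_1$.

\begin{lem}\label{lem:eigen}
Let $g\in J$. All eigenvalues of $g$ on $V_i$ have modulus $e^{\chi_i(g)}$, and all eigenvalues of $g$ on $\fr l/\fr n$ have modulus one.
\end{lem}
\begin{proof}
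Write $g=rkz$ with $r\in R_L$, $k\in S_c$, and $z$ in the product of the noncompact factors of $S_L$. Since $\sigma(z)=1$, the element $z$ is central in $S_L$. A connected linear semisimple group has finite center. So in every finite-dimensional representation of $L$, the eigenvalues of $kz$ have modulus one. Finally, $r$ is a scalar on $V_i$ and is trivial on $\fr l/\fr n$.
\end{proof}

\begin{lem}\label{lem:P}
The group $(L\cap\ker\Phi)^0$ is the largest closed connected normal subgroup of $L$ of polynomial growth.
\end{lem}
\begin{proof}
It has polynomial growth by Lemma \ref{lem:eigen} and Theorem \ref{thm:growth}. Conversely, let $P'$ be closed, connected and normal of polynomial growth. Its elements act on $\fr p'$ with eigenvalues of modulus one, and trivially on $\fr l/\fr p'$. So all their eigenvalues on $\fr l$ have modulus one, and $\chi(P')=0$. The group $\sigma(P')$ is a product of simple factors of $S_1$. These are noncompact, so the eigenvalue condition forces $\sigma(P')=1$.
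\end{proof}

As $W$ is compact and connected, the preimage in $G^0$ of this subgroup is the group $P$ of the theorem.

\begin{lem}\label{lem:disc}
The group $\sigma(\bGa_0)$ is a lattice in $S_1$, the group $D:=\chi(\bGa_0\cap J)$ is a lattice in $U$, and $\Phi(\bGa_0)$ is a lattice in $U\times S_1$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:hered}(ii), $\bGa_0$ projects to a lattice in $L/R_LS_c$. The normalizer of that lattice is discrete and contains the center. Hence $\sigma(\bGa_0)$ is a lattice.

Consider the $\gamma\in\bGa_0\cap J$ with $\chi(\gamma)$ in a given bounded set. By Lemma \ref{lem:eigen} their eigenvalues on $V$ are bounded. Their characteristic polynomials have integer coefficients, so only finitely many occur. By Lemma \ref{lem:eigen} again, $\chi(\gamma)$ takes finitely many values. So $D$ is discrete. It is cocompact in $U=\chi(R_LS_c)$, by Theorem \ref{thm:hered}(ii) and Corollary \ref{cor:amen}.

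The group $\Phi(\bGa_0)$ has discrete image in $S_1$ and meets $U$ in $D$, so it is discrete. It has finite covolume because $\Phi(L)=U\times S_1$.
\end{proof}

\subsection*{Step 2 (Making the image of $\Gamma$ discrete)}
The group $\sigma(\bGa\cap G_1)$ normalizes the lattice $\sigma(\bGa_0)$, so it contains it with finite index. Hence
\[
\Gamma':=\{\gamma\in\bGa\cap G_1:\sigma(\gamma)\in\sigma(\bGa_0)\}
\]
has finite index in $\bGa$. By Lemma \ref{lem:lattice}, the open subgroup $H:=L\Gamma'$ has finite index in $\bG$. With $\Gamma_1:=\Gamma'\cap\ker\sigma$ we have $\Gamma'=\bGa_0\Gamma_1$, and therefore
\begin{equation}\label{eq:pi0}
H/L\cong\Gamma_1/(\bGa_0\cap J).
\end{equation}

The abelian group $\chi(\Gamma')$ is finitely generated. This is clear if $M$ is closed. In general, $\Gamma'$ spans a finite-dimensional $\bbQ$-algebra of matrices, which is split by some number field $F\subseteq\bbC$. The composition factors of $V$ under $\Gamma'$ are defined over $F$, so $\det(\gamma|V_i)\in F$ for $\gamma\in\Gamma'$. This number is a product of eigenvalues of an invertible integer matrix, so it is a unit. The units of $F$ are finitely generated by Dirichlet's theorem.

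Choose a $\bbQ$-linear projection $\pi$ of $U$ onto the $\bbQ$-span of $D$. The homomorphism $(1-\pi)\circ\chi:\Gamma_1\to U$ vanishes on $\bGa_0\cap J$. By \eqref{eq:pi0} it extends to a homomorphism $\psi:H\to U$ that is trivial on $L$, and $\psi$ is continuous because $L$ is open. Set
\[
\varphi:=(\chi-\psi,\sigma):H\to U\times S_1 .
\]
Then $\varphi=\Phi$ on $L$, and $\varphi(\Gamma_1)=\pi\chi(\Gamma_1)\times\{1\}$. The group $\pi\chi(\Gamma_1)$ is finitely generated and lies in the $\bbQ$-span of $D$, so it contains $D$ with finite index. Thus $\varphi(\Gamma')$ contains $\Phi(\bGa_0)$ with finite index, and it is a lattice in $U\times S_1$.

\subsection*{Step 3 (Geometric)}
By Selberg's lemma, $\Gamma'$ has a finite index subgroup $\Gamma''$ with $\sigma(\Gamma'')$ torsion-free. Then $\varphi(\Gamma'')$ is torsion-free too. Let $X_1$ be the symmetric space of $S_1$, and give $U$ a Euclidean metric. Apply Proposition \ref{prop:fiber} with $X=U\times X_1$ to the finite cover of $M$ determined by $\Gamma''$. The identity component of the kernel is $P$ by Lemma \ref{lem:P}. \qed

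\begin{cor}\label{cor:exp}
If $G^0$ has exponential growth, then case (ii) of Theorem \ref{thm:main} holds.
\end{cor}
\begin{proof}
We have $P\neq G^0$, so $U\times S_1$ is nontrivial. If $S_1\neq1$, apply Proposition \ref{prop:fiber} to $\sigma$ and $X_1$. Otherwise apply it to the composition of $\varphi$ with a linear form that maps the lattice $\varphi(\Gamma')\subseteq U$ onto $\bbZ$.
\end{proof}

\subsection*{Virtual characters}
The next proposition decides the remaining case.

\begin{prop}\label{prop:char}
Suppose that $S$ is compact. The following are equivalent.
\begin{enumerate}[(a)]
\item Some virtual character of $\Gamma$ is nonzero on $\Gamma_0$.
\item $M$ virtually fibers locally equivariantly over a circle.
\item $M$ virtually fibers locally equivariantly over some $\Lambda\backslash X$ with $X$ noncompact.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). The character kills the finite subgroup of its domain that lies in $W$. So we have a finite index subgroup $\Gamma'\subseteq\bGa$ and a homomorphism $f:\Gamma'\to\bbZ$ that is nonzero on the lattice $\Delta:=\Gamma'\cap L$. We claim that for $L_1=N$ or for $L_1=L$, there is a unique continuous homomorphism $F:L_1\to\bbR$ that agrees with $f$ on $\Delta\cap L_1$, and $F\neq0$.

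\textit{Case 1: $f$ is nonzero on $\Delta\cap N$.} Take $L_1=N$ and use Malcev's extension theorem.

\textit{Case 2: $f$ vanishes on $\Delta\cap N$.} Write $L/N\cong\bbR^k\times C$ with $C$ compact, and let $\nu:L\to\bbR^k$ be the projection. By Theorem \ref{thm:hered}(i), $\nu(\Delta)$ is a lattice, and $\Delta\cap N$ has finite index in $\Delta\cap\ker\nu$. So $f|_\Delta$ factors through $\nu(\Delta)$, and extends linearly to $\bbR^k$. This gives $F$ on $L_1=L$. It is unique because $\Delta$ is cocompact in $L$.

In both cases $F$ is invariant under conjugation by $\Gamma'$, by uniqueness. The group $H:=L_1\Gamma'$ is closed, since $\Gamma'\cap L_1$ is cocompact in $L_1$, and $H^0=L_1$. The formula
\[
\varphi(l\gamma):=F(l)+f(\gamma)\qquad(l\in L_1,\ \gamma\in\Gamma')
\]
defines a continuous homomorphism $H\to\bbR$ with $\varphi(H^0)=\bbR$ and $0\neq\varphi(\Gamma')\subseteq\bbZ$. Now apply Proposition \ref{prop:fiber} with $X=\bbR$.

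(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $\Gamma'\subseteq\Gamma$ be the group of the finite cover, and let $(H,\varphi)$ be the data of the fibering. The group $H^0\subseteq G^0$ is amenable. By Lemma \ref{lem:lattice} and Corollary \ref{cor:amen}, $\Delta:=\Gamma'\cap H^0$ is virtually polycyclic and cocompact in $H^0$. Thus $\varphi(\Delta)\subseteq\Lambda$ acts cocompactly on $X$. It follows that $\varphi(\Delta)$ is infinite and has finite index in $\Lambda$. So $\Lambda$ is infinite and virtually polycyclic, and has a nonzero virtual character. Its pullback under $\varphi$ is nonzero on $\Delta\subseteq\Gamma_0$.
\end{proof}

\section{Decomposition of manifolds with local symmetry}\label{sec:decomp}

\subsection{Nilpotent orbits}
The structure produced by the next proposition is of the kind that Cheeger--Fukaya--Gromov \cite{CFG} found on collapsed manifolds. In particular the orbits may have different dimensions.

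\begin{prop}\label{prop:nil}
If $R$ is noncompact, then $\Gamma$ normalizes a closed connected noncompact nilpotent subgroup $A\subseteq G^0$ in which $\Gamma\cap A$ is cocompact. Every $A$-orbit projects to a closed infranilmanifold of positive dimension in $M$.
\end{prop}
\begin{proof}
Keep the notation of Section \ref{sec:exist}. Since $R\not\subseteq W$, the group $L$ is not semisimple, so $N\neq1$. Let $\widehat N$ be the preimage of $N$ in $G^0$. It is connected, noncompact and normal in $G$. By Theorem \ref{thm:hered}(i), $\Delta:=\Gamma\cap\widehat N$ is cocompact in $\widehat N$. It is an extension of a nilpotent group with finite kernel, so it is virtually nilpotent.

Write $W=CT$, where $C=[W,W]$ is semisimple and $T=Z(W)^0$. The torus $T$ is normal in the connected group $G^0$, so it is central. Let $Z$ be the identity component of the centralizer of $C$ in $\widehat N$. It is normal in $G$, and the Lie algebra of $\widehat N$ is $\fr z\oplus\fr c$. Since $\fr z/\fr t\cong\fr n$ and $\fr t$ is central, $\fr z$ is nilpotent.

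The closure of the image of $\Delta$ in the compact group $\widehat N/Z$ is virtually nilpotent, so its identity component is a torus. Let $A\subseteq\widehat N$ be the preimage of this torus. It is closed and connected, and it is normalized by $\Gamma$ because $\Delta$ and $Z$ are. Its Lie algebra is the direct sum of $\fr z$ and an abelian subalgebra of $\fr c$, so $A$ is nilpotent. It contains a finite index subgroup of $\Delta$. Hence $A$ is noncompact and $\Gamma\cap A$ is cocompact in $A$.

A stabilizer $A_x$ is a compact subgroup of a connected nilpotent group, so it is central. Thus it is the kernel of the action on $Ax$, and $Ax$ is identified with the noncompact nilpotent group $A/A_x$. The stabilizer of $Ax$ in $\Gamma$ normalizes $A$ and $A_x$, so it acts on $A/A_x$ by affine maps. It acts freely and properly, and it contains the cocompact group of translations $\Gamma\cap A$, necessarily with finite index. The quotient is an infranilmanifold, and it is the image of $Ax$ in $M$.
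\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:crit}]
If $G^0$ is compact, no $H^0$ can be transitive on a noncompact space, so (ii) and (iii) fail. In this case $S$ is compact and $\Gamma_0$ is finite. If $G^0$ has exponential growth, then (ii) holds by Corollary \ref{cor:exp}, and (i) and (iii) fail.

Suppose that $G^0$ is noncompact of polynomial growth. Then $S$ is compact and $R$ is noncompact. By Proposition \ref{prop:char}, exactly one of (ii) and (iii) holds, and in case (iii) there is no fibering with $X$ noncompact. Proposition \ref{prop:nil} provides $A$.

The corollary follows from Corollary \ref{cor:exp} and Proposition \ref{prop:char}, since $G^0$ has exponential growth whenever $S$ is noncompact.
\end{proof}

\subsection{Collapsing compact orbits}
For a connected Lie group $L$, let $\cK(L)$ be the set of its maximal compact subgroups. It is a homogeneous space of $L$ under conjugation, and hence a manifold. If a Lie group $H$ acts smoothly on $L$ by automorphisms, then $\cK(L)$ is a homogeneous space of $L\rtimes H$, so $H$ acts smoothly on it.

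\begin{lem}\label{lem:K}
Let $H$ act properly on a manifold $Y$ as in Lemma \ref{lem:avg}, and by automorphisms on a connected Lie group $L$. Then there is a smooth equivariant map $Y\to\cK(L)$.
\end{lem}
\begin{proof}
We use induction on $\dim L$. Suppose first that $L$ is semisimple or trivial. Then $\cK(\Ad L)$ is a symmetric space of noncompact type or a point, and $\Aut(L)$ preserves its Killing metric. The preimage in $L$ of a maximal compact subgroup of $\Ad L$ is connected and isomorphic to $\bbR^a\times K$ with $K$ compact. So it has a unique maximal compact subgroup $K$. The groups $K$ that arise are all conjugate, and every compact subgroup of $L$ lies in one of them, so they are maximal compact in $L$. This defines an $(L\rtimes H)$-equivariant, hence smooth, map $\cK(\Ad L)\to\cK(L)$. Compose it with a map given by Lemma \ref{lem:avg}(i).

Otherwise $L$ has a nontrivial closed characteristic subgroup $Z$ that is a torus or a vector group. Indeed, take the identity component of the center of the nilradical, and replace it by its maximal torus if that is nontrivial. If $Z$ is a torus, then $\cK(L)=\cK(L/Z)$, and induction applies.

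Suppose that $Z$ is a vector group, and let $K'\in\cK(L/Z)$. The preimage of $K'$ in $L$ splits as $Z\rtimes K$, and all complements $K$ are conjugate under $Z$, because $K'$ is compact \cite{Ho}. These complements are maximal compact in $L$. So projection gives a homogeneous fiber bundle $\cK(L)\to\cK(L/Z)$. Its fiber over $K'$ is a single $Z$-orbit, whose stabilizer is the subspace $Z^{K'}$ of fixed vectors. Thus it is an $H$-equivariant bundle of affine spaces, modeled on the vector spaces $Z/Z^{K'}$. Pull it back along an equivariant map $Y\to\cK(L/Z)$, which exists by induction, and apply Lemma \ref{lem:avg}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Lemma \ref{lem:K} gives a smooth $G$-equivariant map $\kappa:\tM\to\cK(G^0)$. Write $K_x:=\kappa(x)$. For $k\in K_x$ we have $K_{kx}=K_x$, so the sets $K_xx$ form a $G$-invariant partition. The compact stabilizer $G^0_x$ normalizes $K_x$. Hence $G^0_xK_x$ is a compact group, and $G^0_x\subseteq K_x$.

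Let $Y:=\kappa^{-1}(K)$. Let $s:O\to G^0$ be a local section of $g\mapsto gKg^{-1}$ over an open set $O\subseteq\cK(G^0)$. Then $(u,y)\mapsto s(u)y$ is a diffeomorphism $O\times Y\to\kappa^{-1}(O)$, and the pieces of the partition correspond to the sets $\{u\}\times Ky$. So $E$ is a bundle over $\cK(G^0)$ with fiber $K\backslash Y$. In particular $E$ is locally compact Hausdorff, and the quotient map $q:\tM\to E$ is open and proper. It follows that $G$ acts properly on $E$. Clearly $G^0\backslash E=G^0\backslash\tM$.

The stabilizer in $G^0$ of $e=q(x)$ is $K_xG^0_x=K_x$. By the slice theorem of Palais \cite{Pa}, $e$ has a $G^0$-invariant neighborhood $G^0\times_{K_x}\Sigma$. The stabilizer of a point of $\Sigma$ lies in $K_x$ and is maximal compact, so it equals $K_x$. The neighborhood is therefore $(G^0/K_x)\times\Sigma$, and $E\to G^0\backslash E$ is a fiber bundle.

The fiber of $M\to\Gamma\backslash E$ over the image of $e$ is the quotient of $K_xx$ by the finite group $\Gamma_e$. The fiber of the second map over the image $b$ of $e$ is $\Gamma_b\backslash G^0e$, where $\Gamma_b:=\Gamma\cap G^0G_e$. The group $G^0G_e$ has finitely many components, so $\Gamma_b/\Gamma_0$ is finite. It acts transitively on $G^0e\cong G^0/K$ with compact stabilizer $G_e$, so it preserves a Riemannian metric there. The quotient by $\Gamma_b$ has finite volume by Lemma \ref{lem:lattice}.
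\end{proof}

\section{Realization and cautionary examples}\label{sec:ex}

The underlying manifolds in Theorem \ref{thm:real} come from the Seifert construction \cite{LR}. Baues--Kamishima \cite{BK} use it, with central extensions of infinite order, to build aspherical manifolds of large symmetry. We need in addition to control $\Gamma_0$.

\begin{proof}[Proof of Theorem \ref{thm:real}(i)]
Let $N$ be the simply-connected nilpotent group containing $\Delta$ as a lattice. The conjugation action of $\Gamma$ on $\Delta$ extends to $N$. Set
\[
H:=(N\rtimes\Gamma)/\{(\delta^{-1},\delta):\delta\in\Delta\}.
\]
This Lie group has $H^0=N$, and it contains $\Gamma$ as a cocompact discrete subgroup with $\Gamma\cap N=\Delta$. The group $Q:=H/N=\Gamma/\Delta$ is finitely presented. Let $B$ be a closed manifold of dimension $n\geq2$ with $\pi_1(B)=Q$.

Since $N$ is contractible, $H\to Q$ induces a homotopy equivalence of classifying spaces. So there is a smooth principal $H$-bundle $Y\to B$ with $N\backslash Y=\widetilde B$. Then $Y$ is simply-connected, and $M:=\Gamma\backslash Y$ is a closed manifold with fundamental group $\Gamma$.

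Choose an $H$-invariant metric on $Y$ that, over some ball $D\subseteq B$, is the product of a left-invariant metric on $H$ and a Euclidean metric on $D$. There is a metric on $\bbR^n$, Euclidean outside a compact set, whose scalar curvature has a positive maximum attained at a single point. For example, take the conformal factor $e^{2tu}$, where $u$ is a Gaussian cut off far from the origin and $t>0$ is small. Insert a sufficiently shrunken copy of this metric into $D$. The scalar curvature of $Y$ then attains its maximum exactly over one point of $B$.

This maximum set is a union of $N$-orbits, which are its components and are permuted freely by $Q$. The connected group $G^0$ preserves each of them, so $\Gamma_0\subseteq\Delta$. As $N\subseteq G^0$, we get $\Gamma_0=\Delta$. Moreover $\Delta$ acts cocompactly on such an orbit and $G^0$ acts properly on it, so $\Delta$ is cocompact in $G^0$. Hence $G^0$ is noncompact of polynomial growth, and the last assertion follows.
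\end{proof}

We will detect virtually null-homologous subgroups by the transfer.

\begin{lem}\label{lem:transfer}
Let $\Delta$ be a normal subgroup of $\Gamma$ with finite image in $H_1(\Gamma;\bbZ)$. Let $\Gamma'\subseteq\Gamma$ be normal of finite index, and let $f:\Gamma'\to\bbZ$ be a homomorphism whose restriction to $\Delta\cap\Gamma'$ is invariant under conjugation by $\Gamma$. Then $f$ vanishes on $\Delta\cap\Gamma'$.
\end{lem}
\begin{proof}
The transfer of $f$ is a homomorphism $\Gamma\to\bbZ$, so it vanishes on $\Delta$. Its value at $\delta\in\Delta\cap\Gamma'$ is $\sum_{t\in\Gamma/\Gamma'}f(t^{-1}\delta t)=[\Gamma:\Gamma']f(\delta)$.
\end{proof}

In particular, a central subgroup with finite image in $H_1(\Gamma;\bbZ)$ is virtually null-homologous.

\begin{proof}[Proof of Theorem \ref{thm:real}(ii)]
Write $\cA:=\Aut(\Delta)$. A virtual character of $\cA$ that is nonzero on $\Inn(\Delta)$ pulls back, in any group containing $\Delta$ as a normal subgroup, to a virtual character that is nonzero on $\Delta$. So the condition is necessary.

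Conversely, assume the condition. Let $I\subseteq\Hom(\Delta,\bbQ)$ be the subspace of elements with finite $\cA$-orbit, and let $\cA_1$ be the kernel of the action of $\cA$ on $I$. As $I$ is finite-dimensional, $\cA_1$ has finite index. It contains $\Inn(\Delta)$, and it is finitely generated because $\cA$ is \cite{Se}. By hypothesis, $\Inn(\Delta)$ has finite image in $H_1(\cA_1;\bbZ)$. So there is a finite index subgroup $\Delta_1\subseteq\Delta$ whose elements induce automorphisms in $[\cA_1,\cA_1]$. We construct finitely many finitely presented groups, each containing $\Delta$ as a normal subgroup and acting on it through $\cA_1$.

\begin{enumerate}[(1)]
\item Let $F$ be a finitely generated free group that maps onto $\cA_1$, and take $\Delta\rtimes F$.
\item For each $z$ in a finite generating set of $Z(\Delta)$, take the product of $\Delta$ with the integer Heisenberg group, and identify $z$ with the generator of the center of the latter. In this group $z$ is a commutator.
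\item For each $\delta$ in a finite generating set of $\Delta_1$, write conjugation by $\delta$ as $\prod_{i=1}^g[a_i,b_i]$ with $a_i,b_i\in\cA_1$ and $g\geq1$. This defines a homomorphism from the surface group $\Pi_g$ to $\Out(\Delta)$. Since $H^3(\Pi_g;Z(\Delta))=0$, it is realized by an extension of $\Pi_g$ with kernel $\Delta$ \cite[IV.6]{Br}. Take this extension, and lift the standard generators to elements that induce $a_i$ and $b_i$. The product of their commutators lies in $\Delta$ and induces the same automorphism as $\delta$, so it lies in $\delta Z(\Delta)$.
\end{enumerate}

Let $\Gamma$ be the free product of all these groups, amalgamated along $\Delta$. It is finitely presented, $\Delta$ is normal in it, and its image in $\cA$ is $\cA_1$. By (2) and (3), $\Delta_1\subseteq[\Gamma,\Gamma]$.

Let $f:\Gamma'\to\bbZ$ be a virtual character. We may assume that $\Gamma'$ is normal. As $\Delta$ is nilpotent, the restriction of $f$ to $\Delta\cap\Gamma'$ extends uniquely to some $\xi\in\Hom(\Delta,\bbQ)$. This $\xi$ is fixed by $\Gamma'$, whose image has finite index in $\cA$. So $\xi\in I$, and $\xi$ is fixed by $\Gamma$. By Lemma \ref{lem:transfer}, $\xi=0$. Thus $\Delta$ is virtually null-homologous in $\Gamma$, and part (i) applies.
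\end{proof}

The first example shows that the exceptional case of \cite[Theorem 1.3]{vL} cannot simply be deleted.

\begin{ex}\label{ex:circle}
Let $\Gamma$ be the fundamental group of the unit tangent bundle of a closed orientable surface $B$ of genus at least $2$, and let $\Delta\cong\bbZ$ be its center. The Euler number is nonzero, so $\Delta$ has finite image in $H_1(\Gamma;\bbZ)$. The proof of Theorem \ref{thm:real}(i), with this $B$, gives a closed $3$-manifold $M$ in case (iii).

Here $G^0$ preserves a line in $\tM$, so $\dim G^0\leq2$ and $G^0$ is solvable. A connected solvable group of isometries cannot be transitive on a compact simply-connected manifold of positive dimension, since its closure would be a torus. So $M$ does not virtually fiber locally equivariantly over any base of positive dimension.

Applying Theorem \ref{thm:real}(i) to $\bbZ^d\subseteq\Gamma^d$ gives closed manifolds in case (iii) for which $G^0$ has growth degree $d$, for every $d\geq1$.
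\end{ex}

The second example shows that dropping equivariance does not restore the fibering.

\begin{ex}\label{ex:thompson}
Thompson's group $T$ is infinite, simple and finitely presented \cite{CFP}, and $H_2(T;\bbZ)\cong\bbZ^2$ \cite{GS}. Let $\Gamma$ be its universal central extension. This group is perfect and finitely presented, with center $\Delta\cong\bbZ^2$. A finite index normal subgroup of $\Gamma$ surjects onto $T$, so the quotient by it is abelian, and hence trivial. Theorem \ref{thm:real}(i) gives a closed manifold $M$ in case (iii) with no nontrivial finite covers.

Let $X$ be homogeneous, and consider a homomorphism $\Gamma\to\isom(X)$. The target has finitely many components, so the image lies in the identity component. Finitely generated linear groups are residually finite, so the image is trivial in the adjoint representation. It is therefore central, and it is trivial because $\Gamma$ is perfect. Hence, although $G^0$ is noncompact, $M$ is not a fiber bundle over any locally homogeneous space with infinite fundamental group.
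\end{ex}

\end{document}
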